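# A short proof of the equivalence theorem for flexible varying coefficient models

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the flexible varying coefficient model of Lee, Mammen and Park (2012), a covariate may act both as a multiplier and as the argument of a coefficient function. Their general theorem says that an $L_2$ rate for the mean function, on the scale of the link, is inherited by its univariate components. We give a short, elementary proof. Resampling one covariate isolates one component up to an affine function, and the norming constraints dispose of that function. This replaces an orthogonality claim in the original proof that does not hold in general. The theorem as printed has one exception, which concerns an intercept function whose argument is also a multiplier. We prove the theorem for all other components under the original hypotheses, and we give a necessary and sufficient condition for the exceptional ones.

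## 1. Introduction

Varying coefficient models, which go back to Hastie and Tibshirani (1993), let the slopes of a linear regression depend on other covariates. In their classical form, the covariates are divided in advance into multipliers and arguments of the slopes. Lee, Mammen and Park (2012), henceforth LMP, removed this division.

To describe their model, let $Y$ be a response, $\mathbf X=(X_1,\ldots,X_D)^\top$ a covariate vector, $m(\mathbf x)=E(Y\mid\mathbf X=\mathbf x)$, and $g$ a link function. Fix $d\le D$ and index sets $I_j\subset\{1,\ldots,D\}\setminus\{j\}$ for $1\le j\le d$. Put $\mathcal C=\bigcup_j I_j$ and $\mathcal C_0=\mathcal C\cap\{1,\ldots,d\}$. For $k\in\mathcal C$, the covariate $X_k$ has a density $p_k$ with support $[0,1]$, over which all integrals in $t$ below extend. The other covariates may be discrete. They may also be constant, which is how LMP include the generalized additive model. The model is

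$$
g(m(\mathbf x))=\sum_{j=1}^d\alpha_jx_j+\sum_{\substack{j<k\\ j,k\in\mathcal C_0}}\alpha_{jk}x_jx_k+\sum_{j=1}^d\sum_{k\in I_j}x_jf_{jk}(x_k). \tag{1.1}
$$

By a *pair* we always mean $(j,k)$ with $1\le j\le d$ and $k\in I_j$. The components are normed, with given weights $w_k\ge0$, by

$$
\int f_{jk}(t)w_k(t)\,dt=0\quad\text{for all pairs},\qquad
\int tf_{jk}(t)w_k(t)\,dt=0\quad\text{for pairs with } j,k\in\mathcal C_0. \tag{1.2}
$$

Theorem 1 of LMP asserts that, under a weak design condition, every $f_{jk}$ is estimated at the same $L_2$ rate as $g(m)$. Their proof regroups (1.1) into a parametric block and one vector-valued block for each $k\in\mathcal C$. It then passes to a weighted product measure, asserts that the blocks are mutually orthogonal, returns to the marginal laws, and bounds each block through the smallest eigenvalue of a moment matrix.

The orthogonality step fails for the parametric block. To see this, take their example $d=D=3$, $I_1=\{2,3\}$, $I_2=\{3\}$, $I_3=\{2\}$. Let the covariates be independent, let $X_2$ and $X_3$ be uniform, and let $w_2=w_3=1$. Since $1\notin\mathcal C_0$, the function $f_{12}(t)=t-1/2$ obeys (1.2). But

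$$
E[X_2\cdot X_1f_{12}(X_2)]=E(X_1)/12,
$$

which is nonzero already for a Bernoulli $X_1$. If $X_1\equiv1$, the statement itself fails. The design condition still holds, yet $X_1/2-X_2+X_1f_{12}(X_2)=0$, so $f_{12}$ is not identified.

In this paper we bound the components one at a time. If only $x_j$ is changed to $x_j'$, the right-hand side of (1.1) changes by $(x_j'-x_j)f_{jk}(x_k)$ plus an affine function of $x_k$. The constraints (1.2) make $f_{jk}$ orthogonal to that affine function. For nonconstant $X_j$ this proves the theorem, and a constant $X_j$ is then handled by subtraction. No regrouping, inner products between different components, or eigenvalue estimates are needed. Section 2 states the results, Section 3 settles the exception just exhibited, and the Appendix contains the proofs. We do not revisit LMP's analysis of particular estimators.

Earlier inequalities of this kind include those of Stone (1985, 1994) for additive and functional ANOVA models; see Ferrere et al. (2026) for a recent treatment of the latter. Xue and Yang (2006) proved identifiability for additive coefficient models in which multipliers and arguments are disjoint. The comparison of the design with a product measure is taken from LMP and is standard in that literature. Replacing one coordinate by an independent copy is the device behind the inequality of Efron and Stein (1981), in the form given by Steele (1986). The confounding of an intercept function with linear terms was noted, in a related model, by Centorrino, Ullah and Xue (2019). None of these results is used in the proofs.

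## 2. Equivalence in rates of convergence

Write $\|h\|^2=\int h^2\,dP_{\mathbf X}$ and $\|f\|_k^2=\int f(t)^2p_k(t)\,dt$. For $k\in\mathcal C$, let $J_k=\{j\le d:k\in I_j\}$ and $\tilde{\mathbf X}_k=(X_j:j\in J_k)^\top$. The design condition is that of LMP.

**(A0)**

(i) The product $\Pi$ of the marginal laws of $\mathbf X$ has a $P_{\mathbf X}$-density that is bounded away from zero and infinity. Each marginal law is absolutely continuous or finitely supported.

(ii) For $k\in\mathcal C$, the ratio $w_k/p_k$ is bounded away from zero and infinity on the support of $X_k$.

(iii) For $k\in\mathcal C$, the smallest eigenvalue of $E(\tilde{\mathbf X}_k\tilde{\mathbf X}_k^\top\mid X_k=t)$ is bounded away from zero on that support.

By (i) and (ii), there are finite constants $M$ and $R$ such that

$$
M^{-1}P_{\mathbf X}\le\Pi\le MP_{\mathbf X},\qquad R^{-1}p_k\le w_k\le Rp_k. \tag{2.1}
$$

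The matrices in (iii) are understood to have finite entries, so $EX_j^2\le M\,E(X_j^2\mid X_k)<\infty$ for every pair. Beyond this, we use only one consequence of (iii):

$$
\text{at most one of the } X_j,\ j\in J_k,\text{ is constant, and its value is not zero.} \tag{2.2}
$$

Indeed, otherwise a nontrivial linear combination of the entries of $\tilde{\mathbf X}_k$ would vanish almost surely.

Call a pair $(j,k)$ *exceptional* if $X_j$ is almost surely constant and $k\in\mathcal C_0$. For such a pair $j\notin\mathcal C$, so (1.2) does not require

$$
\int tf_{jk}(t)w_k(t)\,dt=0. \tag{2.3}
$$

There are no exceptional pairs if all multipliers are nonconstant, or if $\mathcal C_0$ is empty.

**Theorem 1.** *Assume (A0) and (1.1)–(1.2). Let $\hat m$ be an estimator of the form (1.1), with parameters $\hat{\boldsymbol\alpha}$ and components $\hat f_{jk}$ that obey (1.2). Suppose that*

$$
\|g(\hat m)-g(m)\|^2=O_p(\kappa_n^2) \tag{2.4}
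$$

*for a null sequence $\kappa_n$. Then, for every pair that is not exceptional,*

$$
\|\hat f_{jk}-f_{jk}\|_k^2=O_p(\kappa_n^2). \tag{2.5}
$$

*For an exceptional pair, (2.5) holds if $f_{jk}$ and $\hat f_{jk}$ also obey (2.3).*

We also obtain the two-sided inequality that LMP state as their Lemma 1. As in that paper, $|\boldsymbol\alpha|_*$ denotes the $L_2(P_{\mathbf X})$-norm of the parametric part of (1.1).

**Corollary 1.** *Assume (A0). There are constants $0<C_1<C_2<\infty$ with the following property. If $m$ and $m^*$ satisfy (1.1)–(1.2), and also (2.3) for any exceptional pairs, then*

$$
C_1\|g(m)-g(m^*)\|^2\le|\boldsymbol\alpha-\boldsymbol\alpha^*|_*^2+\sum_{j=1}^d\sum_{k\in I_j}\|f_{jk}-f_{jk}^*\|_k^2\le C_2\|g(m)-g(m^*)\|^2 .
$$

**Remark 1.** For nonconstant $X_j$, the proof gives the explicit bound

$$
\|\hat f_{jk}-f_{jk}\|_k^2\le\frac{2R^2M}{\operatorname{var}(X_j)}\,\|g(\hat m)-g(m)\|^2 .
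$$

It uses neither the eigenvalue bound in (A0) nor the inequality $P_{\mathbf X}\le M\Pi$.

## 3. Models with a constant covariate

Let $(j,k)$ be exceptional, with $X_j\equiv c$. Put $\bar t_k=\int tw_k(t)\,dt\big/\int w_k(t)\,dt$ and $e_k(t)=t-\bar t_k$. For real $\beta$, consider the substitution

$$
(f_{jk},\ \alpha_k,\ \alpha_j)\ \longmapsto\ (f_{jk}-\beta e_k,\ \alpha_k+c\beta,\ \alpha_j-\beta\bar t_k). \tag{3.1}
$$

It preserves (1.2). It changes (1.1) by $\beta(c-x_j)x_k$, which is zero $P_{\mathbf X}$-almost surely. The choice

$$
\beta=\int tf_{jk}(t)w_k(t)\,dt\Big/\int e_k(t)^2w_k(t)\,dt \tag{3.2}
$$

enforces (2.3). Thus (2.3) is a normalization and restricts neither the mean function nor its estimator. The next result describes what happens without it.

**Proposition 1.** *Assume (A0) and (1.1)–(1.2), and let $(j,k)$ be exceptional.*

*(i) There is an estimator that satisfies the hypotheses of Theorem 1 for every null sequence $\kappa_n$, but violates (2.5) for this pair.*

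*(ii) Under the hypotheses of Theorem 1, (2.5) holds for this pair if and only if*

$$
\int t\,[\hat f_{jk}(t)-f_{jk}(t)]\,w_k(t)\,dt=O_p(\kappa_n).
$$

*(iii) The condition in (ii) holds automatically if $\hat{\boldsymbol\alpha}=\boldsymbol\alpha$.*

By (i), the pairs for which Theorem 1 needs no extra constraint are exactly those for which the printed statement is true. By (iii), the exception does not arise when the parametric part is omitted, as it is in LMP's treatment of kernel smoothing.

## Appendix: Technical details

### A.1. Proof of Theorem 1

The difference $h=g(\hat m)-g(m)$ has the form of the right-hand side of (1.1), with components $\delta_{jk}=\hat f_{jk}-f_{jk}$. The constraints are linear, so the theorem results from applying the following deterministic bound to each realization of $h$.

**Lemma 1.** *Assume (A0). Let $h$ have the form of the right-hand side of (1.1), with components $\delta_{jk}$ that obey (1.2). Fix a pair $(j,k)$, and if it is exceptional, suppose that $\delta_{jk}$ obeys (2.3). Then $\|\delta_{jk}\|_k\le C\|h\|$, where $C<\infty$ does not depend on $h$.*

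*Proof.* Let $\mathbf U\sim\Pi$. Let $(S,A,B)$ be independent of $U_k$, with $B=0$ unless $\delta_{jk}$ obeys (2.3). For fixed values of $(S,A,B)$, the constraints make $\delta_{jk}$ orthogonal to $A+Bt$ under the weight $w_k$. Hence

$$
S^2\int\delta_{jk}(t)^2w_k(t)\,dt\le\int[S\delta_{jk}(t)+A+Bt]^2w_k(t)\,dt,
$$

where infinite values are allowed and $0\cdot\infty=0$. Replacing $w_k$ by $p_k$ through (2.1) and taking expectations, we get

$$
E(S^2)\,\|\delta_{jk}\|_k^2\le R^2\,E[S\delta_{jk}(U_k)+A+BU_k]^2. \tag{A.1}
$$

*Suppose that $X_j$ is not constant.* Obtain $\mathbf U'$ from $\mathbf U$ by replacing $U_j$ with an independent copy $U_j'$. The only terms of $h$ that can involve both $x_j$ and $x_k$ are $x_j\delta_{jk}(x_k)$, $x_k\delta_{kj}(x_j)$ and a multiple of $x_jx_k$. The last two are linear in $x_k$ and occur only if $j,k\in\mathcal C_0$. Terms free of $x_j$ cancel in the difference, so

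$$
h(\mathbf U)-h(\mathbf U')=(U_j-U_j')\,\delta_{jk}(U_k)+A+BU_k,
$$

where $A$ and $B$ do not involve $U_k$, and $B=0$ unless $j,k\in\mathcal C_0$. Both $\mathbf U$ and $\mathbf U'$ have law $\Pi\le MP_{\mathbf X}$. Therefore (A.1) gives

$$
2\operatorname{var}(X_j)\,\|\delta_{jk}\|_k^2\le R^2E[h(\mathbf U)-h(\mathbf U')]^2\le4R^2M\|h\|^2 .
$$

*Suppose that $X_j\equiv c$.* Apart from the terms $x_l\delta_{lk}(x_k)$ with $l\in J_k$, any term of $h$ that involves $x_k$ is linear in $x_k$ and occurs only if $k\in\mathcal C_0$. So

$$
h(\mathbf U)-\sum_{l\in J_k\setminus\{j\}}U_l\,\delta_{lk}(U_k)=c\,\delta_{jk}(U_k)+A+BU_k,
$$

where $A$ and $B$ do not involve $U_k$, and $B=0$ unless the pair is exceptional. Now (A.1) and the triangle inequality give

$$
|c|\,\|\delta_{jk}\|_k\le R\Big(M^{1/2}\|h\|+\sum_{l\in J_k\setminus\{j\}}(EX_l^2)^{1/2}\,\|\delta_{lk}\|_k\Big).
$$

By (2.2), $c\neq0$ and every $X_l$ in the sum is nonconstant. The first case therefore bounds the sum by a constant multiple of $\|h\|$. $\square$

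### A.2. Proof of Corollary 1

Put $h=g(m)-g(m^*)$ and $\delta_{jk}=f_{jk}-f^*_{jk}$. Let $q$ be the parametric part of $h$, so that $\|q\|=|\boldsymbol\alpha-\boldsymbol\alpha^*|_*$. Since $P_{\mathbf X}\le M\Pi$,

$$
\|h-q\|\le\sum_{j=1}^d\sum_{k\in I_j}(M\,EX_j^2)^{1/2}\,\|\delta_{jk}\|_k .
$$

Together with $\|h\|\le\|q\|+\|h-q\|$, this gives the first inequality. Together with $\|q\|\le\|h\|+\|h-q\|$ and Lemma 1, it gives the second. $\square$

### A.3. Proof of Proposition 1

For (i), apply (3.1) with $\beta=1$ to the true tuple, and take the result as the estimator. The left-hand side of (2.4) is zero, whereas that of (2.5) is the constant $\|e_k\|_k^2>0$.

For (ii), apply (3.1)–(3.2) to $h=g(\hat m)-g(m)$, and write $\beta_k$ for the resulting value of $\beta$. This leaves $\|h\|$ unchanged, so Lemma 1 gives

$$
\|\hat f_{jk}-f_{jk}-\beta_ke_k\|_k=O_p(\kappa_n).
$$

Hence (2.5) is equivalent to $\beta_k=O_p(\kappa_n)$, which is the stated condition.

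For (iii), make this substitution for all exceptional pairs. By (2.2), each $k$ occurs in at most one of them, and the corresponding constant covariate has a value $c_k\ne0$. The parametric part of $h$ was zero, and it now equals $q=\sum_kc_k\beta_ke_k(x_k)$ almost surely, the sum being over these $k$. With $\mathbf U\sim\Pi$, Corollary 1 yields

$$
\sum_kc_k^2\beta_k^2\operatorname{var}(X_k)=\operatorname{var}q(\mathbf U)\le M\|q\|^2\le MC_2\|h\|^2=O_p(\kappa_n^2).
$$

Thus every $\beta_k$ is $O_p(\kappa_n)$. $\square$
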